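# Both edges of the β-Jacobi ensemble from one three-term recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the hard-edge and soft-edge limits of the β-Jacobi ensemble, due to Holcomb and Moreno Flores. In place of the usual bidiagonal model we use a tridiagonal pencil built from independent Dirichlet vectors. At the hard edge the pencil converges entry by entry. At the soft edge its minors are driven by a random walk whose mean and variance are known exactly. No earlier random matrix limit theorem is used. The proof also covers the soft-edge regime that Holcomb and Moreno Flores left open.

## 1. Introduction

### 1.1 The theorem

Fix $\beta>0$ and put $\theta=\beta/2$. Let $n_1,n_2>n-1$ be real numbers depending on $n$, and write
$$a=n_1-n,\qquad b=n_2-n,\qquad N=n+a+b .$$
The β-Jacobi ensemble $\mathcal J(n,a,b)$ is the law of $0<\lambda_1<\dots<\lambda_n<1$ with density proportional to
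$$\Delta(\lambda)^{\beta}\prod_i\lambda_i^{\theta(a+1)-1}(1-\lambda_i)^{\theta(b+1)-1},\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).$$

Throughout, $W$ is a Brownian motion with variance $4/\beta$ per unit time. Let $\Lambda^{\rm Ai}_1<\Lambda^{\rm Ai}_2<\cdots$ be the eigenvalues of the stochastic Airy operator $-d^2/dx^2+x+W'$ on $[0,\infty)$, with Dirichlet boundary condition [RRV].

For $a_\infty>-1$, put $\mu(x)=e^{-(a_\infty+1)x-W(x)}$ and $\varsigma(x)=e^{-x}/\mu(x)$. The eigenvalues $0<\Lambda^{\rm Be}_1<\Lambda^{\rm Be}_2<\cdots$ of the stochastic Bessel operator [RR] are the numbers $\lambda$ for which
$$\phi(x)=\lambda\int_0^x\varsigma(z)\int_z^\infty\phi(y)\mu(y)\,dy\,dz\tag{1}$$
has a nonzero solution in $L^2(\mu)$.

**Theorem.** Let $n\to\infty$, and let $b=b_n>-1$ be arbitrary. The following limits hold jointly in law for any finite set of indices $i$.

**(H)** If $a\to a_\infty\in(-1,\infty)$, then $nn_2\lambda_i\Rightarrow\Lambda_i^{\rm Be}$.

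**(S)** If $a\to\infty$, then $\alpha(\lambda_i-\lambda_-)\Rightarrow\Lambda_i^{\rm Ai}$, where
$$\lambda_-=\Big(\frac{\sqrt{n_1N}-\sqrt{nn_2}}{n_1+n_2}\Big)^2,\qquad \alpha=\frac{(n\,n_1n_2N)^{1/6}}{(\lambda_-(1-\lambda_-))^{2/3}} .$$

The reflection $\lambda\mapsto1-\lambda$ exchanges $n_1$ and $n_2$ and gives the upper edge.

Part (H) is Theorem 9 of [HM]. Part (S), reflected, is Theorem 4 of [HM], with the hypothesis $\liminf n_2/n>1$ weakened to $n_2-n\to\infty$. To compare the scaling constants, note that in the notation of [HM],
$$\big(\tilde c\tilde s(c^2-s^2)+cs(\tilde c^2-\tilde s^2)\big)^2=(c\tilde s+s\tilde c)^2(c\tilde c-s\tilde s)^2=\Lambda_+(1-\Lambda_+).$$
Their constant therefore satisfies $\alpha_n^3=\sqrt{nn_1n_2N}/(\Lambda_+(1-\Lambda_+))^2$, in agreement with ours.

### 1.2 Previous work

The operator limits were conjectured by Edelman and Sutton [ES]. Ramírez, Rider and Virág [RRV] proved the soft-edge limit for the Hermite and Laguerre ensembles, and Ramírez and Rider [RR] proved the Laguerre hard-edge limit. Jiang [J] treated Jacobi ensembles that are close to Laguerre.

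The proof in [HM] is the only one I know that covers the whole parameter range of their theorems. It starts from the Killip–Nenciu model in bidiagonal form.

- At the hard edge it inverts the matrix, proves a functional central limit theorem for the resulting kernel, and dominates that kernel by an iterated-logarithm bound. This is done separately for two regimes of $n_2/n$, with several steps referred to the proofs in [RR].
- At the soft edge it invokes the general operator convergence theorem of [RRV]. Checking the hypotheses requires expansions of products of square roots of beta variables, estimates for ratios of gamma functions, and Taylor bounds over several ranges.

The later universality theorems [BEY, KRV, RW] and the line ensemble limit of Huang and Zhang [HZ] use heavier machinery and do not cover this parameter range. Li, Valkó and Xu [LVX] recently settled the regime $1\ll a\ll n$ for the *Laguerre* ensemble. They use two different arguments, depending on the growth of $a$.

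### 1.3 What is new

The recurrence used here is due to Forrester and Rains [FR, §4.2]. The contribution of this paper is to show that it removes most of the analysis at both edges.

- **Hard edge.** Convergence follows from the law of large numbers, with no central limit theorem and no case distinction. The limit is an explicit compact Jacobi matrix made of independent gamma variables. I have not found this description of the Bessel spectrum (Proposition 2) in the literature.
- **Soft edge.** The potential is linear in independent Dirichlet vectors, so exact identities replace the expansions. Counting sign changes replaces the operator convergence theorem. One argument handles every rate $a\to\infty$, which appears to be new for the Jacobi ensemble.

### 1.4 Quoted results

Write $\gamma(u)$ for the gamma law with shape $\theta u$ and rate $\theta$, with $\gamma(0)=\delta_0$. Its mean is $u$ and all its cumulants are proportional to $u$. Hence, writing $\bar\xi=\xi-E\xi$,
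$$\|\bar\xi\|_8\lesssim\sqrt{1+u}\qquad\text{for }\xi\sim\gamma(u).\tag{2}$$

Apart from textbook facts, we use three results.

**(F1) Dixon–Anderson lemma** ([A]; see also [FR, §4]). Let $c_0<\dots<c_d$, and let $(\pi_0,\dots,\pi_d)$ be Dirichlet$(e_0,\dots,e_d)$. The zeros $x_1<\dots<x_d$ of $\sum_j\pi_j/(x-c_j)$ interlace the $c_j$ and determine $\pi$. Up to a constant depending only on the $e_j$, their density is
$$\Delta(x)\prod_{i<j}(c_j-c_i)^{1-e_i-e_j}\prod_{i,j}|x_i-c_j|^{e_j-1}.$$

**(F2) Dufresne's identity and the Matsumoto–Yor opposite drift theorem** ([D, MY], after Brownian scaling). Let $c>0$ and $M(x)=\int_x^\infty e^{-cy-W(y)}dy$. Then $1/M(0)\sim\gamma(c)$, and
$$e^{-cx-W(x)}\,\frac{M(0)^2}{M(x)^2}=e^{cx+\widetilde W(x)},$$
where $\widetilde W$ has the law of $W$ and is independent of $M(0)$.

**(F3) Sturm theory for the stochastic Airy operator** ([RRV, Propositions 3.4 and 3.7], arXiv numbering). Put $S(x)=x^2/2-sx+W(x)$. Let $\psi$ solve $\psi''=S'\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, in the integrated sense
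$$\psi'=v+S\psi,\qquad v'=-S\psi',\qquad(\psi,v)(0)=(0,1).\tag{3}$$
For almost every $s\in\mathbb R$, almost surely, $\psi$ has exactly $\mathcal N(s)=\#\{i:\Lambda_i^{\rm Ai}<s\}$ zeros in $(0,\infty)$, and $\psi'(x)/\psi(x)\sim\sqrt x$ as $x\to\infty$.

## 2. The pencil

For $1\le k\le n$ take independent variables
$$x_k\sim\gamma(a+k),\qquad y_k\sim\gamma(b+k),\qquad z_k\sim\gamma(n-k).$$
Put $\sigma_k=x_k+y_k+z_k$ and $(X_k,Y_k,Z_k)=(x_k,y_k,z_k)/\sigma_k$. This Dirichlet vector is independent of $\sigma_k\sim\gamma(N+k)$. For $t>0$, let $T(t)$ be the symmetric tridiagonal $n\times n$ matrix with
$$T_{kk}=X_k/t-tY_k,\qquad T_{k,k+1}=-\sqrt{Z_k}.$$

The matrix $T(t)$ is strictly decreasing in $t$. It is positive definite for small $t$ and negative definite for large $t$. So its $i$-th smallest eigenvalue vanishes at a unique point $t_i$, and
$$\#\{i:t_i<t\}=\text{the number of negative eigenvalues of }T(t).\tag{4}$$

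**Proposition 1** (Forrester–Rains). The points $\lambda_i=t_i^2/(1+t_i^2)$ have law $\mathcal J(n,a,b)$.

*Proof.* Put $x=t^2/(1+t^2)$. Let $p_k(x)$ be $(-\sqrt{x(1-x)})^{\,n-k+1}$ times the principal minor of $T(t)$ on the indices $k,\dots,n$. Then $p_{n+1}=1$ and
$$p_k=\big(X_k(x-1)+Y_kx\big)p_{k+1}+Z_k\,x(x-1)\,p_{k+2},$$
where $Z_n=0$. So each $p_k$ is a monic polynomial, and the $\lambda_i$ are the zeros of $p_1$.

We show by induction on $n$ that $\lambda\sim\mathcal J(n,a,b)$ and that $p_2/p_1=\sum_i\pi_i/(x-\lambda_i)$, where $\pi$ is Dirichlet$(\theta,\dots,\theta)$ and independent of $\lambda$. For $n=1$ we have $p_1=x-X_1$, and this is clear.

The vectors with $k\ge2$ are those of the model with parameters $(n-1,a+1,b+1)$. Hence the zeros $\eta$ of $p_2$ have law $\mathcal J(n-1,a+1,b+1)$, and
$$\frac{p_1}{x(x-1)p_2}=\frac{X_1}{x}+\frac{Y_1}{x-1}+\sum_j\frac{Z_1\pi'_j}{x-\eta_j},$$
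where $\pi'$ is given by the induction hypothesis. The numerators form a Dirichlet$(\theta(a+1),\theta(b+1),\theta,\dots,\theta)$ vector independent of $\eta$. By (F1), the interlacing pair $(\lambda,\eta)$ has density proportional to
$$\prod_i\lambda_i^{\theta(a+1)-1}(1-\lambda_i)^{\theta(b+1)-1}\;\Delta(\lambda)\Delta(\eta)\prod_{i,j}|\lambda_i-\eta_j|^{\theta-1}.$$
This is the density of $\mathcal J(n,a,b)$ multiplied by the density (F1) for $\eta$, with nodes $\lambda$ and all parameters equal to $\theta$. Both claims follow. ∎

## 3. The hard edge

Let $g_k\sim\gamma(a_\infty+k)$, $k\ge1$, be independent. Let $J$ be the symmetric tridiagonal operator on $\ell^2(\mathbb N)$ with zero diagonal and
$$J_{k,k+1}=\kappa_k=(g_kg_{k+1})^{-1/2}.$$
By (2) and Borel–Cantelli, $g_k/k\to1$, so $J$ is Hilbert–Schmidt. An eigenvector is determined by its first coordinate, and conjugation by $\operatorname{diag}((-1)^k)$ turns $J$ into $-J$. So $J$ has infinitely many positive eigenvalues, all simple. We write $\nu_i(\cdot)$ for the $i$-th largest eigenvalue of an operator.

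When $g_k$ is replaced by its mean, $J$ is the classical Jacobi matrix of the Lommel polynomials; see [VA].

### 3.1 Convergence

We show that $nn_2\lambda_i\Rightarrow\nu_i(J)^{-2}$, jointly in $i$.

Put $\tau=t\sqrt{nn_2}$ and $X=\operatorname{diag}(X_k)$. Then
$$t\,X^{-1/2}T(t)X^{-1/2}=I-\tau J_n-\tau^2Q_n,\tag{5}$$
where $J_n$ is tridiagonal with zero diagonal, $Q_n$ is diagonal, and
$$(J_n)_{k,k+1}=\Big(\frac{\zeta_k}{x_kx_{k+1}}\Big)^{1/2},\qquad \zeta_k=\frac{z_k\sigma_{k+1}}{nn_2},\qquad (Q_n)_{kk}=\frac{y_k}{nn_2\,x_k}.$$

Couple the models for all $n$ by setting $x_k=G_k(a+k)$ and $g_k=G_k(a_\infty+k)$, where the $G_k$ are independent gamma processes with $G_k(u)\sim\gamma(u)$. Then $x_k\to g_k$ almost surely. Since $\inf_n a>-1$, Borel–Cantelli gives a random $c>0$ such that
$$x_k\ge G_k\big(k+\inf_n a\big)\ge ck\qquad\text{for all }n\text{ and }k.$$

For fixed $k$, $\zeta_k\to1$ in probability by the law of large numbers. So $J_n\to J$ entrywise in probability, where $J_n$ is padded with zeros. Moreover $E\zeta_k=(n-k)(n_2+a+k+1)/(nn_2)$ is uniformly bounded, and $Ey_k\le n_2$. Therefore
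$$E\Big[c^2\sum_{k>K}(J_n)_{k,k+1}^2\Big]\lesssim\frac1K,\qquad E\big[c\operatorname{tr}Q_n\big]\le\frac{1+\log n}{n}.$$
It follows that $\|J_n-J\|_{\rm HS}\to0$ and $\|Q_n\|\to0$ in probability. In particular $\nu_i(J_n)\to\nu_i(J)>0$.

Let $\tau_i=t_i\sqrt{nn_2}$. By (5) and Sylvester's law of inertia, $1/\tau_i=\nu_i(J_n+\tau_iQ_n)$. Since $Q_n\ge0$, whenever $\nu_i(J_n)>0$ we have
$$\nu_i(J_n)\le\frac1{\tau_i}\le\nu_i(J_n)+\tau_i\|Q_n\|\le\nu_i(J_n)+\frac{\|Q_n\|}{\nu_i(J_n)}.$$
Hence $nn_2\lambda_i=\tau_i^2/(1+t_i^2)\to\nu_i(J)^{-2}$ in probability.

### 3.2 Identification of the limit

The following proposition completes the proof of (H). It also follows at once from §3.1 and the Laguerre theorem of [RR] (see §5). We prove it directly, so as not to rely on that theorem.

**Proposition 2.** The sequence $(\nu_i(J)^{-2})_{i\ge1}$ has the law of $(\Lambda^{\rm Be}_i)_{i\ge1}$.

The proof iterates a Darboux transformation. Comtet and Tourigny [CT] used this transformation to obtain continued fractions with i.i.d. gamma coefficients for diffusion in a Brownian potential.

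*Proof.* Starting from $\mu_1=\mu$, define
$$\varsigma_k=\frac{e^{-x}}{\mu_k},\qquad M_k(x)=\int_x^\infty\mu_k,\qquad g_k=\frac1{M_k(0)},\qquad\mu_{k+1}=g_k^2M_k^2\,\varsigma_k .$$
By (F2) and induction, $\mu_{k+1}=e^{-(a_\infty+k+1)x-W_{k+1}}$, where $W_{k+1}$ is a copy of $W$ independent of $g_1,\dots,g_k$. So the $g_k$ are independent with laws $\gamma(a_\infty+k)$. Build $J$ from them.

Let $\lambda=\tau^2$ with $\tau>0$. We show that $\lambda$ is an eigenvalue of (1) exactly when $1/\tau$ is an eigenvalue of $J$.

Since $W(x)=o(x)$, the function $\varsigma_1M_1=e^{-x+o(x)}$ is integrable. Hence
$$f_0(x)=1-\lambda\int_x^\infty\varsigma_1(z)\int_z^\infty f_0(y)\mu_1(y)\,dy\,dz$$
has a bounded solution. (Solve by contraction for large $x$, and continue by the linear equation $(f_0'/\varsigma_1)'=-\lambda\mu_1f_0$.)

*Step 1: $\lambda$ is an eigenvalue of (1) if and only if $f_0(0)=0$.* If $f_0(0)=0$, then $f_0$ solves (1). Conversely, let $\phi\ne0$ solve (1). The Wronskian
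$$\frac{\phi f_0'-f_0\phi'}{\lambda\varsigma_1}=\phi\int_x^\infty f_0\mu_1-f_0\int_x^\infty\phi\mu_1$$
is constant, and it is $O(|\phi|M_1)+o(1)$ as $x\to\infty$. Also $\liminf|\phi|M_1=0$, because $\int|\phi|\mu_1<\infty$ while $\int\mu_1/M_1=\infty$. So the Wronskian vanishes, $f_0$ is a multiple of $\phi$, and $f_0(0)=0$.

*Step 2: $1/\tau$ is an eigenvalue of $J$ if and only if $f_0(0)=0$.* Define the successive averages
$$f_k(x)=\frac1{M_k(x)}\int_x^\infty f_{k-1}\mu_k .$$
All of them are bounded by $\sup|f_0|$.

We claim that $f_{k-1}'=\lambda\varsigma_kM_kf_k$. This is true for $k=1$. If it holds for $k$, then
$$\big(M_k(f_k-f_{k-1})\big)'=-M_kf_{k-1}'=-\lambda g_k^{-2}\mu_{k+1}f_k .$$
Integrating from $x$ to $\infty$ gives
$$M_k(f_k-f_{k-1})=\lambda g_k^{-2}M_{k+1}f_{k+1}.\tag{6}$$
Thus $f_k'=(\mu_k/M_k)(f_k-f_{k-1})=\lambda\varsigma_{k+1}M_{k+1}f_{k+1}$, which proves the claim.

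At $x=0$, equation (6) reads $F_k=F_{k-1}+\lambda\kappa_k^2F_{k+1}$, where $F_k=f_k(0)$. Put $q_k=\tau^k\kappa_1\cdots\kappa_{k-1}F_k$. Then $q\in\ell^2$, since the $F_k$ are bounded and $\kappa_k\to0$. The recurrence says that
$$(J-\tau^{-1})\,q=(-F_0,0,0,\dots).$$
If $F_0=0$, then $F_1\ne0$, since otherwise $f_0(0)=f_0'(0)=0$ and $f_0\equiv0$. So $q$ is an eigenvector. Conversely, an eigenvector of $J$ with eigenvalue $1/\tau$ has nonzero first coordinate, and pairing it with the last display gives $F_0=0$. ∎

## 4. The soft edge

Assume that $a\to\infty$ and that $n$ is large. Then $N\ge\max(n,a,b)$.

We count the points below a given level by the sign changes of the leading minors of $T$. This is the discrete form of the Riccati method of [RRV]; a discrete Riccati transform of the Laguerre model is analysed in [LVX]. Implied constants depend only on $\beta$ and on the level $s$ fixed in §4.2.

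### 4.1 Constants

Put
$$r=\sqrt{\frac Nn},\qquad \omega=\sqrt{\frac{n_1n_2}{nN}}=\sqrt{1+\frac{ab}{nN}},\qquad t_0=\frac{a}{\sqrt{n_1n_2}+\sqrt{nN}}=\frac{\sqrt{n_1N}-\sqrt{nn_2}}{\sqrt{n_2N}+\sqrt{nn_1}} .$$
The last expression shows that $\lambda_-=t_0^2/(1+t_0^2)$. The one before it gives
$$ar/t_0=N(\omega+1),\qquad brt_0=N(\omega-1).\tag{7}$$
Define
$$A=r/t_0-1,\qquad B=rt_0+1,\qquad C=r^2+1,\qquad m=\Big(\frac N{AB}\Big)^{1/3}.$$
The proof rests on three identities:
$$aA=bB+nC,\qquad A-B+C=AB,\qquad aA^2+bB^2+nC^2=2NAB.\tag{8}$$
The first follows from (7), and the second by expanding $AB$. By these two, the left side of the third equals
$$A(bB+nC)+B(aA-nC)+nC^2=(a+b+nC)AB=2NAB.$$

*Size of $m$.* We have $\frac12\le\omega\le1+a/n$, so (7) gives $t_0\le2r/3$. Hence $A>0$, $B\le C$, and
$$\frac1{m^3}=\Big(1-\frac{t_0}r\Big)\Big(\frac1n+\frac{1+\omega}a\Big)\asymp\frac1n+\frac1a .\tag{9}$$
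Thus $m\to\infty$ and $m^3\lesssim\min(a,n)$. From (8) and $B\le C$ we also get
$$aA^2+(b+1)B^2+(n-1)C^2\le2NAB.\tag{10}$$

*Relation to $\alpha$.* By (7), $(\omega-1)r/t_0+(\omega+1)rt_0=(a+b)/n=r^2-1$. Equivalently,
$$AB=\omega r(t_0+1/t_0)=\frac{\omega r}{\sqrt{\lambda_-(1-\lambda_-)}}.$$
Substituting this in the definition of $m$ gives
$$\omega m^2=\alpha\,\lambda_-(1-\lambda_-).\tag{11}$$

### 4.2 The recurrence

Fix a level $s$ for which (F3) holds. Put $h=s/(\omega m^2)$ and $t=t_0\sqrt{1+h}$. By (11),
$$\mathcal N_n(s):=\#\{i:t_i<t\}=\#\Big\{i:\alpha(\lambda_i-\lambda_-)<\frac s{1+\lambda_-h}\Big\}.$$
Since $h\to0$ and the admissible levels are dense, it suffices to show that $\mathcal N_n(s)\to\mathcal N(s)$ in probability, under a coupling that does not depend on $s$.

Let $D_k$ be the leading $k\times k$ minor of $T(t)$, with $D_0=1$. Almost surely no $D_k$ vanishes. Put $\psi_{k+1}=m^{-1}(rt/t_0)^kD_k$. By (4) and Jacobi's rule for the inertia, $\mathcal N_n(s)$ is the number of sign changes in $\psi_1,\dots,\psi_{n+1}$.

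Define
$$V_k=AX_k-BY_k-CZ_k,\qquad R_k=(B-1)Y_k+(C-1)Z_k,$$
$$U_k=V_k-hR_k,\qquad \rho_k=(1+h)r^2Z_k .$$
Since $X_k+Y_k+Z_k=1$, the recurrence $D_k=T_{kk}D_{k-1}-Z_{k-1}D_{k-2}$ becomes
$$\psi_{k+1}=(1+\rho_k+U_k)\psi_k-\rho_{k-1}\psi_{k-1},$$
with the last term absent when $k=1$. Equivalently,
$$w_k=w_{k-1}+U_k\psi_k,\qquad \psi_{k+1}=\rho_k\psi_k+w_k,\qquad w_0=\psi_1=1/m.\tag{12}$$
The pairs $(U_k,\rho_k)$ are independent for different $k$, and $V_k$ does not depend on $s$.

### 4.3 Moments

By (7), (8) and the formulas for the mean and covariance of a Dirichlet vector,
$$EV_k=\frac{kAB}{N+k}=\frac N{N+k}\cdot\frac k{m^3},\qquad h\,ER_k=h\,\frac{N\omega-kr(r-t_0)}{N+k}=\frac s{m^2}\big(1+O(k/n)\big),\tag{13}$$
$$\operatorname{Var}V_k=\frac1{\theta(N+k)+1}\Big[\frac{2NAB+k(A^2+B^2-C^2)}{N+k}-(EV_k)^2\Big].$$
Fix $L$. By (9) and (10), the bracket is $(2+o(1))AB$ uniformly in $k\le Lm$. So in that range
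$$\operatorname{Var}V_k=\frac{4+o(1)}{\beta m^3}.\tag{14}$$

Next let $p=EX_k$. By (2) and the independence of $X_k$ and $\sigma_k$,
$$N\|\bar X_k\|_8\le\|\sigma_k\|_8\|\bar X_k\|_8=\|\bar x_k-p\,\bar\sigma_k\|_8\lesssim\sqrt{1+Ex_k}.$$
The same argument applies to $Y_k$ and $Z_k$. With (9) and (10), this gives, for all $k\le n$,
$$\|\bar V_k\|_8+\|\bar R_k\|_8\lesssim\frac{A\sqrt{a+k}+B\sqrt{b+1}+C\sqrt n}{N}\lesssim m^{-3/2}\sqrt{1+k/m^3}.\tag{15}$$

It also gives $\|\bar\rho_k\|_8\lesssim n^{-1/2}$, so $\|m\max_k|\bar\rho_k|\|_8\lesssim n^{1/3+1/8-1/2}\to0$. Since $E\rho_k=(1+h)(1-k/n)/(1+k/N)$ and $h=O(m^{-2})$, we conclude that
$$P\Big(\max_{k\le n}\rho_k\le1+\frac1m\Big)\to1,\qquad \max_{k\le Lm}m|\rho_k-1|\to0\ \text{ in probability}.\tag{16}$$

### 4.4 The first $Lm$ steps

By (14), (15) and Donsker's theorem for triangular arrays, $m\sum_{k\le mx}\bar V_k\Rightarrow W(x)$. By Skorokhod's representation, we may couple the models with $W$ so that this convergence is almost sure and locally uniform. This coupling does not depend on $s$.

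Put $S_k=m(U_1+\dots+U_k)$. By (13) and (15),
$$S_{\lceil mx\rceil}\to x^2/2-sx+W(x)=S(x)$$
locally uniformly, in probability. In terms of $v_k=mw_k-S_k\psi_k$, the system (12) reads
$$m(\psi_{k+1}-\psi_k)=v_k+\big(S_k+m(\rho_k-1)\big)\psi_k,\qquad v_{k+1}-v_k=-S_k(\psi_{k+1}-\psi_k),$$
with $(\psi_1,v_1)=(1/m,1)$.

This is Euler's scheme with step $1/m$ for the linear system (3), and by (16) its coefficients converge locally uniformly. By Gronwall's inequality, for $k=\lceil mx\rceil$,
$$\psi_k\to\psi(x),\qquad m(\psi_{k+1}-\psi_k)\to\psi'(x),\qquad mw_k\to\psi'(x),$$
uniformly on bounded intervals, in probability.

The function $\psi$ is $C^1$ and its zeros are simple. So the discrete solution changes sign exactly once near each positive zero of $\psi$, and it is positive and increasing near $0$.

Put $K=\lceil Lm\rceil$ and $u_k=mw_k/\psi_k$. Let $\mathcal E_L$ be the event that $\psi$ has no zero in $[L,\infty)$ and $\psi'(L)/\psi(L)>1$. By (F3), $P(\mathcal E_L)\to1$ as $L\to\infty$. We have shown that on $\mathcal E_L$, outside an event of probability $o(1)$,
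$$\psi_1,\dots,\psi_K\text{ has exactly }\mathcal N(s)\text{ sign changes, and }u_K\ge1.\tag{17}$$

### 4.5 No later sign changes

Put $\xi_k=mU_k-2/m$.

**Lemma 3.** For every sufficiently large $L$, with probability at least $1-O(L^{-2})-o(1)$,
$$\xi_{i+1}+\dots+\xi_j>-1\qquad\text{for all }K\le i<j\le n.\tag{18}$$

*Proof.* By (13) and (15), if $L$ is large and $K\le k\le n$, then
$$E\xi_k\ge\frac k{4m^2},\qquad\|\bar\xi_k\|_8\lesssim m^{-1/2}\sqrt{1+k/m^3}.$$
By Markov's inequality, the probability that $\xi_k<0$ for some $k>m^2$ is at most a constant times
$$\sum_{k>m^2}\big(m^{12}k^{-8}+k^{-4}\big)=o(1).$$

Cover $(K,m^2]$ by blocks $(k_j,k_{j+1}]$, where $k_0=K$ and $k_{j+1}=k_j+\lceil m^2/k_j\rceil$. The last block ends by $m^2+2\le n$. The sum of $E\xi_k$ over each block is at least $1/4$. Also $k_j^2\ge(L^2+2j)m^2$, since $k_{j+1}^2\ge k_j^2+2m^2$.

Call a block bad if the sum of the $\bar\xi_k$ over some initial segment of it has modulus at least $1/4$. By the Doob and Marcinkiewicz–Zygmund inequalities in $L^8$,
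$$P(\text{block }j\text{ is bad})\lesssim\Big(\frac{k_{j+1}-k_j}m\Big)^4\lesssim\Big(\frac m{k_j}\Big)^4\le(L^2+2j)^{-2}.$$
These bounds sum to $O(L^{-2})$.

Suppose that no block is bad and that $\xi_k\ge0$ for all $k>m^2$. Then the sum of the $\xi_k$ over a whole block is nonnegative, and the sum over a subinterval of a block exceeds $-1/2$. Any interval consists of whole blocks, at most two partial blocks, and indices larger than $m^2$. This gives (18). ∎

Now suppose that (17) and (18) hold and that $\rho_k\le1+1/m$ for all $k$. If $u_k>0$, then by (12)
$$\psi_{k+1}/\psi_k=\rho_k+u_k/m>0,$$
so there is no sign change at step $k$. Moreover, since $u\mapsto u/(\rho_k+u/m)$ is nondecreasing, for $k<n$ we have
$$u_{k+1}=\frac{u_k}{\rho_k+u_k/m}+mU_{k+1}\ge\frac{\min(u_k,1)}{1+2/m}+mU_{k+1}\ge\min(u_k,1)+\xi_{k+1}.$$

Suppose that some $j\in(K,n]$ has $u_j\le0$, and take the first such $j$. Let $i\in[K,j)$ be the last index with $u_i\ge1$. Iterating the inequality above gives $u_j\ge1+\xi_{i+1}+\dots+\xi_j>0$, a contradiction.

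So $u_k>0$ for all $K\le k\le n$, and $\mathcal N_n(s)=\mathcal N(s)$. By (16), (17) and Lemma 3,
$$\limsup_{n\to\infty}P\big(\mathcal N_n(s)\ne\mathcal N(s)\big)\le P(\mathcal E_L^c)+O(L^{-2}).$$
Letting $L\to\infty$ proves (S). ∎

## 5. The Laguerre ensemble

For fixed $n$ and $a$, as $b\to\infty$, the points $n_2\lambda_i$ converge in total variation to the β-Laguerre ensemble with weight $x^{\theta(a+1)-1}e^{-\theta x}$. The Theorem allows $b_n$ to grow arbitrarily fast, so a diagonal argument transfers it to that ensemble. Thus (H) reproves the hard-edge limit of [RR]. Likewise (S) reproves the point process limit in [LVX, Theorem 1], though not the operator-level convergence also obtained there.

Conversely, the limit found in §3.1 does not depend on $(b_n)$, so it must equal the Laguerre limit. A reader who accepts [RR, Theorem 1] can therefore skip §3.2 and (F2).
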